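\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\pp}{\mathsf p}
\newcommand{\nn}{\mathsf n}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title{Geodesics in 3-free Artin groups are computable in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a word in a fixed 3-free Artin group can be turned into an equivalent geodesic word in linear time on a random access machine. The word problem is therefore solvable in linear time. This is optimal, and the previous bound was quadratic. The algorithm works for every Artin group with no triple of labels $(2,3,m)$, $3\le m<\infty$, so it also covers all Artin groups of large type.
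\end{abstract}
\maketitle

\section{Introduction}

An Artin group is specified by a finite set $S$ and labels $m_{st}\in\{2,3,\dots,\infty\}$. Each finite label gives a relation $sts\cdots=tst\cdots$ with $m_{st}$ letters on each side. Fast solutions of the word problem are known for the following families, among others.
\begin{itemize}
\item Right-angled Artin groups, in linear time \cite{Wr}.
\item Spherical-type Artin groups, in quadratic time \cite{Ch}. For braid groups, time $O(n\log^3n)$ suffices, even on a Turing machine \cite{BS}.
\item Large and sufficiently large Artin groups, in quadratic time \cite{HR1,HR2}.
\item \emph{3-free} Artin groups, those with no label $3$, in quadratic time by Blasco-Garc\'ia, Cumplido and Morris-Wright \cite{BCM}. See \cite{Ju} for an isoperimetric approach.
\item Artin groups without $A_3$ or $B_3$ subdiagrams, in quadratic time \cite{BCHMR}.
\end{itemize}
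In the last three cases the algorithms also compute geodesics. We obtain the optimal bound for the groups that satisfy the following condition:
\begin{equation}\tag{$*$}
\text{no three generators have labels $2$, $3$ and $m$ with $3\le m<\infty$.}
\end{equation}
All 3-free, large and sufficiently large Artin groups satisfy $(*)$.

\begin{theorem}\label{t:wp}
The word problem of an Artin group satisfying $(*)$ is solvable in linear time.
\end{theorem}

This is a consequence of a stronger statement.

\begin{theorem}\label{t:geo}
In an Artin group satisfying $(*)$, a geodesic representative of a word of length $n$ can be computed in time $O(n)$.
\end{theorem}

The group is fixed, and time is measured on a unit-cost random access machine. The algorithm is deterministic and uses no arithmetic: it only follows and changes pointers between $O(n)$ records of bounded size. Sublinear time is impossible, because inverting an unread letter of a trivial word makes it nontrivial. We make no claim about Turing machines. We also do not improve the bound of \cite{BCHMR} for the groups there that violate $(*)$.

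The earlier algorithms read a word from left to right. When a new letter destroys geodesicity, they bring its inverse to the end by a \emph{rightward reducing sequence} of dihedral moves. This takes quadratic time in our model too: if $m_{ab}=4$, each of the last $n$ letters of $a^n(bab)^na^{-n}$ triggers a move on $3n+1$ letters. We perform the same reductions, but we carry out long uniform stretches of them in constant time. The main work is to prove that only $O(n)$ stretches occur in total.

The description of geodesics that we use (Theorem~\ref{t:ladder}) reformulates results of \cite{HR1,HR2,BCM,BCHMR}. We include a proof in our notation. Our way of storing words is based on Simon's factorization forests \cite{Si}, whose use for constant-time queries is explained in \cite{Bo}.

Section~2 gives background. Section~3 describes reducing sequences and how they overlap. Section~4 deduces the Main Theorem from three propositions, which are proved in Section~5. The proofs postponed from Section~3 are in Section~6.

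\section{Background}

Throughout, $A$ is an Artin group satisfying $(*)$, and constants may depend on $A$.

\subsection{Words and traces}
A \emph{letter} is an element of $S\cup S^{-1}$, and its \emph{name} is the underlying generator. Two distinct names \emph{commute} if their label is $2$. In all other cases, including equality, they are \emph{dependent}. A \emph{pair} is a set of two names with label $3\le m<\infty$. We use $(*)$ in this form: if two commuting names each form a pair with a third name, then both pairs have label at least $4$.

A \emph{trace} is a word up to exchanging adjacent letters with commuting names. We recall some standard facts \cite{DR}. The positions of a trace are partially ordered, the order being generated by the order of occurrence of positions with dependent names. Prefixes correspond to down-sets and factors to convex sets. We write $\dn u$ for the down-set generated by $u$. If $w=guq$, then $g$ is $\dn u\setminus u$ followed by letters that commute with all names in $u$.

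The \emph{support} of a trace is its set of names. A trace is determined by its projections to the sets $\{s,t\}$ of dependent names. Hence the result of replacing disjoint factors by traces with the same supports depends neither on how the factors are displayed nor on the order of the replacements. For a letter $x$, let $x^\perp$ be the set of traces all of whose names commute with that of $x$.

A \emph{syllable} is a maximal convex set of positions with the same name. Syllables inherit the partial order. Let $X^+$ and $X^-$ be the next and previous syllables with the name of $X$, when they exist. The \emph{gap} $\Gamma(X)$ is the set of syllables $Y>X$ whose name is dependent on that of $X$, and which satisfy $Y<X^+$ if $X^+$ exists. If $Y$ covers $X$, then $Y\in\Gamma(X)$, and $X\in\Gamma(Y^-)$ if $Y^-$ exists. Two syllables that cover the same syllable, or are covered by the same syllable, have commuting names.

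A word on a pair is \emph{solid} if it has at least three syllables.

\begin{lemma}\label{l:solid}
Let $u$ be a solid factor of a trace $w$.
\begin{enumerate}
\item[(a)] Replace $u$ by a solid word $u^*$ on the same pair. The order on the other positions is unchanged, and an interval between two of them meets $u$ if and only if it meets $u^*$. If such a position $e$ is dependent on a name $t$ of the pair, then all positions named $t$ in $u$ and in $u^*$ lie on the same side of $e$.
\item[(b)] If $v$ is a solid factor disjoint from $u$, then $w=gvq$ with $u$ inside $g$ or inside $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A sequence of successively dependent positions through $u$ can be rerouted through $u^*$ with the same names at entry and exit. The last assertion is clear.

(b) Suppose such a sequence leaves $u$ at the name $s$ and enters $v$ at the name $t$. By convexity, all $s$-positions of $u$ lie below all $t$-positions of $v$. So the second syllable of $u$ starts below the second syllable of $v$. This cannot also hold with $u$ and $v$ exchanged. Thus either no position of $u$ is below a position of $v$, or none is above one.
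\end{proof}

\subsection{Geodesics in dihedral Artin groups}
Fix a pair with label $m$. For words on this pair, ``geodesic'' refers to the dihedral Artin group. Let $\Delta$ be the positive alternating product of length $m$, and define the involution $\delta$ on letters by $\Delta x=\delta(x)\Delta$. Let $\pp(v)$ and $\nn(v)$ be the lengths of the longest positive and negative alternating subwords of $v$, truncated at $m$.

\begin{proposition}[{\cite[Proposition 4.3]{MM}}]\label{p:MM}
A freely reduced word $v$ is geodesic if and only if $\pp(v)+\nn(v)\le m$. If the inequality is strict, then $v$ is the only geodesic for its element.
\end{proposition}

Note that $v$ has at least $\pp(v)+\nn(v)$ syllables. A letter $x$ is a \emph{descent} of a geodesic $v$ if $vx^{-1}$ is not geodesic. Then $v$ equals a geodesic $v_1x$. Since $v_1xx$ is geodesic, $x^{-1}$ is not a descent.

A \emph{cell} is a triple $(z,v,z')$, where $z,z'$ are letters and $v$ is a nonempty word, such that $zv$ and $vz'^{-1}$ are geodesic but $zvz'^{-1}$ is not. The next lemma describes the $\tau$-move of \cite{HR1} on $zv$. We state it for positive $z$; for negative $z$, invert every letter.

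\begin{lemma}\label{l:cell}
Let $(z,v,z')$ be a cell with $z$ positive, and put $\pp=\pp(v)$, $\nn=\nn(v)$.
\begin{enumerate}
\item[(a)] The letter $z'$ is positive, $\pp+\nn=m-1$, and $v=P\eta N$, where $zP$ is positive alternating of length $\pp+1$ and $Nz'^{-1}$ is negative alternating of length $\nn+1$. The first name of $v$ is not that of $z$, and the last is not that of $z'$.
\item[(b)] Define alternating words $N',P'$ by $zP=N'\Delta$ and $\Delta N=P'z'$. Then $v'=N'\delta(\eta)P'$ is the only geodesic with $zv=v'z'$. It has the same length, first name, last name, $\pp$ and $\nn$ as $v$.
\item[(c)] If $\pp\nn=0$, then $v$ and $v'$ have equally many syllables.
\item[(d)] If $(z,v',z')$ is also a cell, then $\pp\nn=0$. If moreover $v$ has $m-1$ syllables, then $v'=v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding a letter raises only one of $\pp,\nn$, and by at most one. By Proposition~\ref{p:MM}, $z$ must raise $\pp$, the letter $z'^{-1}$ must raise $\nn$, and $\pp+\nn=m-1$. This gives (a). We have $zv=v'z'$ and $|v'|=|v|$, so $(z^{-1},v',z'^{-1})$ is a cell. Applying (a) to it gives (b).

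Suppose $\nn=0$; the case $\pp=0$ is symmetric. If $\eta$ is empty, then $v'=v$. Otherwise $\eta$ begins with the last letter of $P$, and $\delta(\eta)$ ends with the first letter of $P'$. This gives (c). If $v$ has $m-1$ syllables and $\eta$ is nonempty, then $v'$ begins with a square, so it does not have the form in (a). Finally, if $\pp\nn\ne0$, then $v'$ begins with a negative letter, and again does not have that form.
\end{proof}

Let $x$ be a descent of a geodesic $V$ that does not end with $x$. We call $V$ a \emph{source} for $x$. Taking the shortest suffix with descent $x$, we get $V=\pi zv$ with $(z,v,x)$ a cell, and we put $V'=\pi v'$. A source determines $x$ and has $\pp+\nn=m$.

A word on the pair is \emph{long} if it has at least $m$ syllables, so sources are long. It is \emph{short} if $m\in\{3,4\}$ and it has $m-1$ syllables. A cell, or its word $v$, is \emph{straight} if both $v$ and $v'$ are short. If $z$ has sign $\varepsilon$, the \emph{value} of a syllable is $\varepsilon$ times its exponent.

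\begin{lemma}\label{l:straight}
In a straight cell, consecutive values $f,s$ of $v$ satisfy $f=1$ or $s=-1$. The word $v'$ has the same sequence of names as $v$, with the exponents in reverse order.
\end{lemma}

\begin{proof}
Let $z$ be positive and let $y$ be the other generator. Lemma~\ref{l:cell} gives the following possibilities for short $v$:
\[
\begin{array}{cc|l}
m&\pp&v\mapsto v'\\ \hline
3&2&yz^\beta\mapsto y^\beta z\\
3&1&y^\alpha z^\beta\mapsto y^{-1}z^{\alpha-1}y^{\beta+1}z\\
3&0&y^\alpha z^{-1}\mapsto y^{-1}z^\alpha\\
4&3&yzy^\gamma\mapsto y^\gamma zy\\
4&2&yz^\beta y^\gamma\mapsto y^{-1}z^{\beta-1}y^{\gamma+1}zy\\
4&1&y^\alpha z^\beta y^{-1}\mapsto y^{-1}z^{-1}y^{\alpha-1}z^{\beta+1}y\\
4&0&y^\alpha z^{-1}y^{-1}\mapsto y^{-1}z^{-1}y^\alpha
\end{array}
\]
When $0<\pp<m-1$, the word $v'$ is short exactly when one of its two variable exponents vanishes.
\end{proof}

\section{Ladders and tracks}

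\subsection{Ladders}
Up to commutation, a rightward reducing sequence has the following form.

\begin{definition}
A \emph{ladder} for a letter $x$ in a trace $w$ is a factorization
\[w=\mu\,z_0c_0\,v_1c_1\cdots v_kc_k\qquad(k\ge0)\]
together with letters $z_0,\dots,z_k=x$ and words $v_i'$. We require that $c_i\in z_i^\perp$, and that $z_{i-1}v_i$ and $v_i'z_i$ be geodesics for the same element on some pair. The \emph{outcome} is $\mu c_0v_1'c_1\cdots v_k'c_k$. Let $\Des(w)$ be the set of letters that have a ladder in $w$. Let $W$ be the set of traces with no prefix $gx^{-1}$ such that $x\in\Des(g)$.
\end{definition}

A \emph{move} replaces a factor that is a geodesic on a pair by another geodesic for the same dihedral element. Write $\sim$ for equivalence under moves. If $w'$ is the outcome of a ladder for $x$, then $w\sim w'x$.

\begin{theorem}[cf.\ \cite{HR1,HR2,BCM,BCHMR}]\label{t:ladder}
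The set $W$ consists of the geodesic traces of $A$, and two of them represent the same element if and only if they are related by moves. For $w\in W$, we have $x\in\Des(w)$ if and only if $wx^{-1}\notin W$. If $wc\in W$ and $c\in x^\perp$, then $x\in\Des(wc)$ if and only if $x\in\Des(w)$.
\end{theorem}

This is proved in Section~6 from Lemmas~\ref{l:canon} and~\ref{l:overlap}, whose proofs do not use it.

\subsection{Pieces and chains}
A \emph{block} is a sequence of syllables $X_1<\dots<X_l$, $l\ge2$, with convex union and with names alternating in a pair. For $l=2$, convexity says that $X_2$ covers $X_1$. For $l\ge3$, it says that $X_j^+=X_{j+2}$ and $\Gamma(X_j)=\{X_{j+1}\}$ for all $j\le l-2$. Hence two blocks that share two consecutive syllables lie in a common block.

A \emph{piece} is a maximal block with at least $m-1$ syllables, where $m$ is its label. At most $|S|$ pieces end with a given syllable. Let $K$ be a piece ending with the syllables $X,Y$.
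\begin{itemize}
\item A piece $L$ is the \emph{successor} of $K$ if it begins with $Y',X^+$, where $Y'\ne Y$ and $\Gamma(X)=\{Y,Y'\}$.
\item The piece $K$ is \emph{open} if $X^+$ does not exist and $\Gamma(X)=\{Y\}$.
\end{itemize}
Successors and predecessors are unique when they exist. A \emph{chain} is a sequence $K_1,\dots,K_k$ of successive pieces, and it is open if $K_k$ is open.

In a chain, $\dn K_i$ is contained in $\dn K_{i+1}$ and, by convexity of $K_i$, is disjoint from $K_{i+1}$. An open chain therefore gives a factorization
\begin{equation}\label{e:chain}
w=\mu K_1c_1\cdots K_kc_k,\qquad \dn K_i=\mu K_1c_1\cdots K_i .
\end{equation}
By the condition on gaps, all names in $c_i$ commute with the name of the penultimate syllable of $K_i$.

For $w\in W$, a \emph{track} is a maximal chain $K_1,\dots,K_k$ in which $K_1$ is a source for a letter $z_1$ and $(z_{i-1},K_i,z_i)$ is a cell for each $i\ge2$. The letters $z_i$ are determined, and their common sign is the \emph{sign} of the track. The pieces $K_i$ with $i\ge2$ are called \emph{active}. They are not sources, so distinct tracks share no piece.

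\begin{lemma}\label{l:canon}
Let $w\in W$ and $x\in\Des(w)$. Exactly one of the following holds.
\begin{enumerate}
\item[(i)] $w=w'x$ for a trace $w'$.
\item[(ii)] There is a unique open track $K_1,\dots,K_k$ with $z_k=x$. In the notation of \eqref{e:chain}, put $w'=\mu K_1'c_1\cdots K_k'c_k$.
\end{enumerate}
We write $w/x=w'$. The outcome of every ladder for $x$ is related to $w/x$ by moves.
\end{lemma}

\begin{proof}
First, if $gv\in W$, $z\in\Des(g)$ and $zv$ is a word on a pair, then $zv$ is geodesic. Indeed, a shortest nongeodesic prefix $zv_1y^{-1}$ would give $y\in\Des(gv_1)$.

Take a ladder and apply the following steps for as long as possible.
\begin{itemize}
\item Delete an empty $v_i$.
\item If $z_i$ is a descent of $v_i$, restart the ladder at the first letter of the shortest suffix of $v_i$ with this descent.
\item If $v_i,v_{i+1}$ are on the same pair and $c_i$ commutes with both its names, merge them into $v_iv_{i+1}$. This is allowed by the first paragraph.
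\end{itemize}
Each step lowers $k+\sum|v_i|$ and changes the outcome by moves. If we reach $k=0$, then (i) holds. Otherwise every $(z_{i-1},v_i,z_i)$ is a cell.

Consider the last position of $v_i$ and the first position of $v_{i+1}$ that have the name of $z_i$. The positions between them that are dependent on $z_i$ form the last syllable of $v_i$ and the first syllable of $v_{i+1}$. These are distinct syllables of $w$: if their names agree, a letter of $c_i$ separates them, since no merge is possible. So $v_2,\dots,v_k$ are pieces. Together with the piece containing the factor $z_0v_1$, they form an open track.

The penultimate syllable of $K_k$ is the last syllable with the name of $x$. This excludes (i) and determines $K_k$, hence the track.
\end{proof}

\subsection{Overlaps}
The next two lemmas are proved in Section~6. In both, $K_1,\dots,K_k$ is an open chain with union $C$, and $F_i$ and $E_i$ are the first and last syllables of $K_i$.

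\begin{lemma}\label{l:overlap}
Let $Q$ be a piece that meets $C$ and is not one of the $K_i$. Then either $Q$ is a \emph{foot}, meaning that it ends with $F_1$ and has no other syllable in $C$, or $Q$ is a \emph{link} of some index $1\le i<k$, of one of three kinds.
\begin{enumerate}
\item[(I)] $Q=E_iYF_{i+1}$ has label $4$, $Y\notin C$, and the name of $Y$ commutes with the penultimate name of $K_i$.
\item[(II)] $K_i=F_iZE_i$, and $Q=YZF_{i+1}$ has label $4$. The names of $Y$ and $F_i$ commute, and $Y=E_{i-1}$ if $i>1$.
\item[(III)] $Q=E_iF_{i+1}$ has label $3$. The name of $F_{i+1}$ is outside the pair of $K_i$ and is dependent on both of its names.
\end{enumerate}
\end{lemma}

In particular, links are short, and there is at most one link of each index.

\begin{lemma}\label{l:links}\leavevmode
\begin{enumerate}
\item[(a)] A piece other than $K_k$ that meets $C$ is not open, and its successor, if there is one, meets $C$.
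\item[(b)] If the link of index $i$ has a predecessor, then $K_i$ is short. For $i>1$, this predecessor is a link of the same kind and of index $i-1$.
\item[(c)] If the trace is in $W$ and $K_1$ is long, then no link is active.
\end{enumerate}
\end{lemma}

A \emph{charge} of a block $Q$ in $gQq\in W$ is a letter of $\Des(g)$ whose name is in the pair of $Q$. By Theorem~\ref{t:ladder}, this does not depend on the factorization.

\begin{lemma}\label{l:effect}
In case (ii) of Lemma~\ref{l:canon}, let $C$ be the union of the $K_i$ in $w$, and $C'$ the union of the $K_i'$ in $w'$.
\begin{enumerate}
\item[(a)] The $K_i'$ form an open chain. The pieces $K_1$ and $K_1'$ have the same charges. For $i\ge2$, the only possible charge of $K_i'$ is $z_{i-1}$.
\item[(b)] The syllables and blocks outside $C$ are the same as those outside $C'$. If $X$, $X^+$ and $\Gamma(X)$ are outside in one trace, then they are the same in the other. Solid blocks outside have the same charges in both traces.
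\item[(c)] Let $Q$ be a piece of $w'$, of label $m$, that avoids $C'$ or is a foot. If $Q\setminus C'$ has at least $m-1$ syllables, then it equals $\widetilde Q\setminus C$ for a piece $\widetilde Q$ of $w$ that avoids $C$ or is a foot.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The $c_i$ and the names on both sides of them are unchanged, so the gaps at the junctions keep their form. Every position of $\mu$ lies below a position of $K_1$, hence of $K_1'$. Since $K_1$ is maximal, no maximal position of $\mu$ has its name in the pair of $K_1$. Thus $K_1'$ cannot be extended to the left, and the $K_i'$ form an open chain. Both $K_1$ and $K_1'$ have the prefix $\mu$.

Let $i\ge2$ and $g=\mu K_1'c_1\cdots K_{i-1}'c_{i-1}$. Since $gz_{i-1}$ is geodesic, $z_{i-1}^{-1}\notin\Des(g)$. Suppose that $\Des(g)$ contains a letter with the first name $y$ of $K_i'$. The trace $g$ does not end with this letter, as $K_i'$ is a piece. So $g$ has an open piece $Q$ whose penultimate syllable $X$ is the last one named $y$. Either $X$ is the last syllable of $K_{i-1}'$, or $\Gamma(X)$ contains the penultimate syllable of $K_{i-1}'$. In both cases $Q$ meets $K_{i-1}'$ and differs from it. This contradicts Lemma~\ref{l:links}(a) in $g$.

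(b) We pass from $w$ to $w'x$ by replacing $K_1$ with $K_1'z_1$, and then each $z_{i-1}K_i$ with $K_i'z_i$. All these factors are solid, and the final $x$ is a maximal position. The first two claims follow from Lemma~\ref{l:solid}(a). For a solid block $Q$ outside, Lemma~\ref{l:solid}(b) places each replacement inside $g$ or $q$ for some factorization $gQq$. The element represented by $g$ is unchanged, and so are the charges.

(c) By (b), $Q\setminus C'$ lies in a piece $\widetilde Q$ of $w$. This piece has two syllables outside $C$, so it avoids $C$ or is a foot. Then $\widetilde Q\setminus C$ is a block of $w'$, and it lies in $Q$ by maximality.
\end{proof}

\section{Main Results}

\begin{maintheorem}
Let $A$ satisfy $(*)$. There is an algorithm that reads a word $x_1\cdots x_n$ from left to right in total time $O(n)$ and, after reading $x_i$, holds a geodesic trace for $x_1\cdots x_i$. It can test whether this trace is empty in constant time, and write out the final trace in time $O(n)$.
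\end{maintheorem}

Theorems~\ref{t:wp} and~\ref{t:geo} follow at once. The proof rests on three propositions.

A property of a trace, or of a trace with a chosen prefix, is \emph{definable} if it can be expressed in monadic second-order logic on the labelled poset of positions. Thus one may quantify over positions and sets of positions. A \emph{relabelling} of a trace is a permutation of the letters that commutes with inversion and, on the support of that trace, preserves commutation and dependence.

\begin{proposition}\label{p:data}
Fix finitely many definable properties. Traces can be stored so that each of the following takes constant time: creating a trace of length at most one, concatenating, relabelling, testing one of the properties, and cutting a trace at a prefix with one of the properties, if there is such a prefix. Concatenating, relabelling and cutting consume their arguments.
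\end{proposition}

We now define the stretches that can be rewritten at once. In a track, write $(\alpha_i,\beta_i)$ or $(\alpha_i,\beta_i,\gamma_i)$ for the values of a straight piece $K_i$.

\begin{definition}\label{d:uniform}
In case (ii) of Lemma~\ref{l:canon}, an interval $[a,b]\subseteq[2,k]$ is \emph{uniform} if $a=b$, or $K_i'=K_i$ for all $i\in[a,b]$, or the following holds. The pieces $K_a,\dots,K_b$ are straight and lie in a factor $u$ of $w$ of one of these shapes:
\begin{enumerate}
\item[(I)] $u=K_aY_aK_{a+1}\cdots Y_{b-1}K_b$, where each $K_i$ has names $y,z,y$, and the $Y_i$ are syllables, of values $\lambda_i$, with one name $d$ that commutes with $z$ but not with $y$;
\item[(II)] $u=K_a\cdots K_b$, where $K_i$ has names $y_i,z,y_i$, and the $y_i$ alternate between two commuting names;
\item[(III)] $u=K_a\cdots K_b$, where each $K_i$ has two syllables, and the names of the syllables cycle through three mutually dependent names.
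\end{enumerate}
Moreover, the values in $u$ satisfy one of these conditions:
\begin{enumerate}
\item[(1)] all $\alpha_i$ equal $1$ and, in shapes I and II, so do all $\beta_i$ and $\lambda_i$;
\item[(2)] all $\beta_i$, $\gamma_i$ and $\lambda_i$ that occur equal $-1$;
\item[(3)] the shape is I or II, all $\alpha_i$ equal $1$, and all $\gamma_i$ equal $-1$.
\end{enumerate}
Let $\nu(w,x)$ be the least number of uniform intervals that partition $[2,k]$. It is $0$ if $k=1$ or in case (i).
\end{definition}

\begin{proposition}\label{p:time}
Given a stored $w\in W$ and a letter $x$, we can test whether $x\in\Des(w)$ in constant time. If so, we can compute $w/x$ in time $O(1+\nu(w,x))$.
\end{proposition}

\begin{proposition}\label{p:pot}
There are a constant $\kappa$ and a function $\Phi\colon W\to[0,\infty)$, zero on the empty trace, such that
\[
\Phi(wx)\le\Phi(w)+\kappa\quad\text{if } wx\in W,\qquad
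\Phi(w/x)\le\Phi(w)+\kappa-\nu(w,x)/\kappa\quad\text{if } x\in\Des(w).
\]
\end{proposition}

\begin{proof}[Proof of the Main Theorem]
Start with the empty trace $w$. On reading $x_i$, replace $w$ by $w/x_i^{-1}$ if $x_i^{-1}\in\Des(w)$, and by $wx_i$ otherwise. By Theorem~\ref{t:ladder}, $w$ is always a geodesic for the prefix read so far. Summing the inequalities of Proposition~\ref{p:pot} shows that the numbers $\nu$ add up to at most $\kappa^2n$. By Proposition~\ref{p:time}, the total time is $O(n)$. Emptiness is definable, and we write out $w$ by repeatedly cutting off a prefix of length one.
\end{proof}

\begin{corollary}
If $A$ satisfies $(*)$, then word length and membership in a standard parabolic subgroup can be computed in linear time.
\end{corollary}

\begin{proof}
Neither the algorithm nor a move introduces a new name. So an element lies in the subgroup generated by $X\subseteq S$ if and only if its geodesics have support in $X$.
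\end{proof}

\subsection{Why condition $(*)$?}
The condition enters through Lemmas~\ref{l:overlap} and~\ref{l:links}, which show that a long piece cannot cross a chain. Suppose instead that $m_{ab}=3$, $m_{ac}=2$ and $5\le m_{bc}<\infty$. Then the move $aba\to bab$ can lengthen blocks on $\{b,c\}$ on both sides of it, and ladders no longer detect all reductions \cite[Example 1.2]{BCHMR}. We do not know whether linear time is possible in this case.

\section{Proof of key propositions}

\subsection{Storing traces}
\begin{proof}[Proof of Proposition~\ref{p:data}]
\emph{Types.} The order of a trace is definable in any representative word. By the B\"uchi--Elgot--Trakhtenbrot theorem (see \cite{Bo}), a definable property therefore gives a regular language of words, with the positions of the prefix marked. This language is closed under commutation. Hence there is a finite-index congruence $\approx$ on traces such that each of our properties of $u$, or of a factorization $u_1u_2$, depends only on the class of $u$, or on those of $u_1$ and $u_2$. Refine it so that $u\approx v$ implies that $u,v$ have equal supports and that $\sigma u\approx\sigma v$ for every relabelling $\sigma$.

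Put $u\equiv v$ if $u$ and $v$ have the same set of pairs $([u_1],[u_2])$ of $\approx$-classes arising from factorizations. By Levi's lemma \cite{DR}, the factorizations of $uv$ are the $(u_1v_1)(u_2v_2)$ with $u=u_1u_2$, $v=v_1v_2$ and the supports of $u_2,v_1$ commuting. So $\equiv$ is a finite-index congruence that refines $\approx$ and is compatible with relabellings. Its classes, called \emph{types}, form a finite monoid $\mathcal M$.

The \emph{rank} of $u$ is the greatest length of a strictly descending sequence of principal two-sided ideals from $\mathcal M$ to $\mathcal Mu\mathcal M$. A factor of $u$ has rank at most that of $u$. If the ranks are equal, it generates the same ideal and has the same support. We use a standard property of finite monoids: if $ab$ has the rank of $a$, then $a\equiv abt$ for some $t$, and if $ab$ has the rank of $b$, then $b\equiv tab$ for some $t$.

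\emph{Representation.} A trace is stored as its type and the tuple of its components, one for each connected component of its support under dependence. A connected trace $u$ is stored as a doubly linked list of \emph{segments} $u=s_1\cdots s_l$, each with the same rank as $u$. A segment is a product of at most three \emph{parts}. Each part is a letter or a recursively stored trace of smaller rank. Ranks are bounded, so it suffices to perform each operation with boundedly many steps and calls of smaller rank.

\emph{Concatenation.} Let $uv$ have rank $r$, with $u,v$ nonempty. If $uv$ is disconnected, compute its components recursively; they have smaller rank. Otherwise there are three cases.
\begin{itemize}
\item If $u$ and $v$ both have smaller rank, they form a single segment.
\item If both have rank $r$, join their lists.
\item If only $u$, say, has rank $r$, add $v$ as a part to its last segment. Suppose this gives four parts $p_1p_2p_3p_4$. If $p_1p_2$ or $p_3p_4$ has smaller rank, concatenate those two parts recursively. Otherwise make $p_1p_2$ and $p_3p_4$ into two segments.
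\end{itemize}

\emph{Cutting.} From the type of $u$, choose a suitable pair of classes. We must find a factorization with these classes. If $u$ is a product of boundedly many letters and stored traces of smaller rank, then Levi's lemma and their types tell us with which classes to cut each of them. We do so recursively and concatenate.

It remains to treat a list $u=s_1\cdots s_l$ with $l>|S|+1$. Let $u=u_1u_2$ have the required classes. All segments have the same connected support, so every position of $s_1$ lies below every position of $s_l$. Hence $u_2$ contains $s_l$ or $u_1$ contains $s_1$. By symmetry, assume $u_2=u_3s_l$.

We claim that the cut can be made inside $s_1$. Choose $t$ with $ut\equiv s_1$. By the definition of $\equiv$, we have $s_1=pq$ with $p\approx u_1$ and $q\approx u_2t$. Put $e=ts_2\cdots s_l$, so that $ue\equiv u$. Since $s_l\equiv t'u$ for some $t'$, we get $s_le\equiv s_l$. Therefore
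\[qs_2\cdots s_l\approx u_3s_le\approx u_2,\]
which proves the claim.

Choose $t''$ with $t''s_1s_2\equiv s_2$. Then $s_2\cdots s_l\equiv t''u$, so we can detach $s_1$ and compute the type of the remaining list in constant time. These types show whether a suitable cut exists in $s_1$; if not, we use $s_l$. We cut that segment as above and concatenate.

\emph{Relabelling.} Regard types as sets of words. For each permutation $\sigma$ of the letters that commutes with inversion, keep a copy of the representation with $\sigma$ applied to all letters and types. Mirror every step in every copy. If $\rho$ is a relabelling of $u$, then the copy $\rho$ is a valid representation of $\rho u$. So we only need to give the copy $\sigma\rho$ the new index $\sigma$, for each $\sigma$.
\end{proof}

\subsection{Rewriting a track}
\begin{proof}[Proof of Proposition~\ref{p:time}]
Syllables, gaps, pieces and successors are definable. By Proposition~\ref{p:MM} and Lemma~\ref{l:cell}, being a source, a cell or a straight cell is a regular condition on the word of a piece. So is $K'=K$, since $K'$ arises from $K$ by a bounded shift and $\delta$. Transitive closures of definable relations are definable. Hence $\Des$, the track in Lemma~\ref{l:canon}, and uniformity are definable. Case (i) is a single cut.

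In case (ii), if $k\ge2$, take the least $a$ such that $[a,k]$ is uniform, and cut $w$ at $\dn K_{a-1}$. Rewrite the suffix as described below, and repeat with the prefix and the letter $z_{a-1}$. Finally, rewrite $K_1$ and concatenate everything. Subintervals of uniform intervals are uniform, so this greedy procedure uses $\nu(w,x)$ intervals.

If $K_i'=K_i$ throughout an interval, there is nothing to do. For a single cell $P\eta N$, we cut out $\eta$, relabel it by $\delta$, and attach $N'$ and $P'$. The source $\pi zv$ is treated in the same way.

Otherwise we cut out the factor $u$. By Lemma~\ref{l:straight}, we must compute the trace $u'$ in which the exponents of each $K_i$ are reversed. Assume the sign is positive; the other case is the same with all letters inverted. Under (3), $u'$ is obtained by inverting the outer names of the pieces. Under (1) we have these identities of traces:
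\[
\begin{array}{rll}
\text{(I)}&u=yzv,\quad u'=\sigma(v)zy,&\sigma\text{ exchanges }z\text{ and }d;\\
\text{(II)}&y_azy_{a+1}\,u'=u\,y_{b+1}zy_b,&\text{with the alternation of the }y_i\text{ continued};\\
\text{(III)}&u=yv,\quad u'=\sigma(v)y',&\sigma\text{ moves each name one step back in the cycle}.
\end{array}
\]
In (III), $y$ and $y'$ are the first and last names of $u$. Under (2), the trace $u'$ satisfies (1) for the opposite sign, and we use the same identities backwards. In every case, boundedly many operations suffice.
\end{proof}

\subsection{The potential}
The function $\Phi$ has two parts. The first pays for pieces that are rewritten repeatedly, and the second pays for the rest.

A \emph{ribbon} on a pair of label $m$ is a positive or negative alternating word of length $m-1$. Let $Q$ be a word and $z$ a letter on this pair. An occurrence $Q=urq$ of a ribbon $r$ is \emph{axial} if, in the dihedral group, $u^{-1}zu$ is a letter whose name is not the first name of $r$. Let $\varphi_z(Q)$ count the axial occurrences with the sign of $z$, together with the non-axial occurrences with the opposite sign. Extending $Q$ on the right never lowers $\varphi_z$, and raises it by at most one for each new syllable.

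\begin{lemma}\label{l:ribbon}
If $K$ is a source, then $\varphi_z(K')\le\varphi_z(K)+O(1)$ for every $z$. Let $(z,v,z')$ be a cell. If $\pp(v)\nn(v)\ne0$, then $\varphi_z(v')=0$. If $\pp(v)\nn(v)=0$ and $v'\ne v$, then $\varphi_z(v')=\varphi_z(v)-1$.
\end{lemma}

\begin{proof}
Being axial is unchanged if $u$ is replaced by $zu$, or if $(u,r)$ is replaced by $(u\Delta,\delta(r))$. So corresponding ribbons in $\eta$ and $\delta(\eta)$ contribute equally. The same holds for the ribbons in the prefix $\pi$ of a source, and only boundedly many other ribbons occur. This proves the first claim. If $\pp\nn\neq0$, then $v'$ contains no ribbon.

Now let $z$ be positive and $\pp\nn=0$. A ribbon conjugates a letter that does not have its first name to the letter of the same sign that does not have its last name. Hence, if a ribbon at the end of $v$ or $v'$ is axial, then $zv=vz'$ or $zv'=v'z'$, and so $v=v'$. Assume $v\ne v'$. If $\nn=0$, the axial positive ribbon $P$ is replaced by the non-axial ribbon $P'$. If $\pp=0$, the non-axial negative ribbon $N$ is replaced by the axial ribbon $N'$. No other ribbon overlaps these, so the count drops by one.
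\end{proof}

Next, consider a track, and measure values with its sign. An active piece is \emph{doomed} if it, or an earlier active piece of the track, is short but not straight. For active $K$, put
\[
b(K)=\begin{cases}1&\text{if $K$ is doomed,}\\ 2&\text{if $K$ is straight and not doomed,}\\ 3&\text{if $K$ is neither short nor doomed.}\end{cases}
\]

We form two lists $\Sigma_1,\Sigma_2$ of integers, each entry marked \emph{fast} or \emph{slow}. The active pieces $K_i$ that are not doomed contribute in order, as follows:
\[
\begin{array}{l|l|l}
K_i&\Sigma_1&\Sigma_2\\ \hline
\text{not short}&0\text{ fast}&0\text{ fast}\\
\text{straight, label }3&\alpha_i\text{ fast},\ \beta_i\text{ slow}&\text{nothing}\\
\text{straight, label }4&[\lambda_{i-1}\text{ slow}],\ \alpha_i\text{ fast},\ \beta_i\text{ slow}&[\lambda_{i-1}\text{ fast}],\ \beta_i\text{ fast},\ \gamma_i\text{ slow}
\end{array}
\]
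The bracketed entries occur only if there is a block $E_{i-1}YF_i$ of label $4$, and then $\lambda_{i-1}$ is the value of the syllable $Y$.

A fast entry equal to $1$, or a slow entry equal to $-1$, is \emph{regular}. All other entries are \emph{singular}. An entry is \emph{sheltered} if the nearest singular entry before it in its list exists and is slow. Counting only the entries contributed by $K$, put
\[
\psi(K)=\#\{\text{unsheltered regular fast entries of }\Sigma_2\}-\#\{\text{sheltered regular slow entries of }\Sigma_1\}.
\]
Then $|\psi(K)|\le2$, and putting more entries at the front of the lists cannot raise $\psi(K)$. For a constant $M\ge2$ to be chosen, let $\omega(K)=Mb(K)+\psi(K)\ge1$, and define
\[
\Phi(w)=\sum_{Q\text{ long piece}}\ \sum_{z\text{ charge of }Q}\varphi_z(Q)\;+\sum_{K\text{ active}}\omega(K).
\]

\begin{lemma}\label{l:drift}
Suppose that the singular entries of a list change speed $a$ times. Exchange the members of some disjoint adjacent couples (fast, slow), each containing a regular entry.
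\begin{enumerate}
\item[(a)] If every fast entry is moved, the number of sheltered regular slow entries rises by at least $(a-1)/2$.
\item[(b)] If every slow entry is moved, the same holds for the sheltered regular fast entries.
\end{enumerate}
\end{lemma}

\begin{proof}
The singular entries keep their order, so a regular entry can change status only if its partner is singular. In (a), such a slow entry is unsheltered before the exchange. It becomes sheltered exactly when the singular entry preceding its partner is slow. So the gain is the number of changes from slow to fast. In (b), such a fast entry is sheltered after the exchange. It was unsheltered before if the singular entry preceding its partner is fast. So the gain is at least the number of changes from fast to slow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:pot}]
Here $O(1)$ may depend on $M$, whereas $c$ denotes constants that do not.

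Appending a letter creates or extends at most $|S|$ pieces. None of them has a successor, and an extended piece keeps its charges. A piece that has just become long has $m$ syllables, so its $\varphi_z$ is at most $m$. All other terms of $\Phi$ are unchanged. Thus $|\Phi(wx)-\Phi(w)|=O(1)$. This proves the first inequality, and the second in case (i).

Now assume case (ii), with the notation of Lemma~\ref{l:effect}. Links and feet in $w'$ refer to the chain $K_1',\dots,K_k'$.

\smallskip\noindent\emph{The first sum.}
A long piece of $w'$ other than the $K_i'$ avoids $C'$ or is a foot. By Lemma~\ref{l:effect}(b,c), the total contribution of these pieces exceeds that of the long pieces of $w$ other than the $K_i$ by at most $O(1)$. By Lemmas~\ref{l:effect}(a) and~\ref{l:ribbon}, the contribution of $K_1'$ exceeds that of $K_1$ by at most $O(1)$.

For $i\ge2$, the letter $z_{i-1}$ is a charge of $K_i$ and is the only possible charge of $K_i'$. Lemmas~\ref{l:cell}(c) and~\ref{l:ribbon} show that $K_i'$ contributes at most as much as $K_i$. It contributes strictly less if $K_i$ is long, $\pp(K_i)\nn(K_i)=0$ and $K_i'\ne K_i$.

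\smallskip\noindent\emph{Active pieces away from the chain.}
Let $Q$ be an active piece of $w'$ that avoids $C'$. By Lemma~\ref{l:links}(a), all earlier pieces of its track avoid $C'$. By Lemma~\ref{l:effect}(b,c), they are successive pieces of $w$, since a gap with two elements prevents extension on the right. With at most $|S|$ exceptions, $Q$ is also a piece of $w$, and so it is active in $w$.

The entries $\lambda$ agree as well. Indeed, by Lemma~\ref{l:overlap}, if a three-syllable block of label $4$ has both ends outside the chain, then its middle is outside too. So $\omega(Q)$ is the same in $w$ and $w'$.

The feet and $K_1'$ contribute $O(1)$ to the second sum. It remains to compare $K_2,\dots,K_k$ with the active pieces among $K_2',\dots,K_k'$ and the links. If $K_i'$ is active and $i\ge3$, then $K_{i-1}'$ is active, because it is not a source.

\smallskip\noindent\textbf{Case 1: no link is active.}
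Let $K_2',\dots,K_j'$ be the active ones, where $j\ge1$. For $2\le i\le j$, Lemma~\ref{l:effect}(a) shows that $(z_{i-1},K_i',z_i)$ is a cell. By Lemma~\ref{l:cell}(c,d), we have $\pp(K_i)\nn(K_i)=0$, the number of syllables is unchanged, and $K_i'=K_i$ unless $K_i$ is long.

So none of $K_2,\dots,K_j$ is doomed, and each $K_i'$ is either doomed or contributes the same entries as $K_i$. The new track may start earlier, which cannot raise $\psi$. Hence $\omega(K_i')\le\omega(K_i)$.

Each index $2\le i\le j$ with $K_i'\ne K_i$ lowers the first sum, and each index $i>j$ lowers the second. If $K_i'\ne K_i$ for $B$ indices $i\ge 2$, then $\Phi(w')\le\Phi(w)-B+O(1)$. Since $\nu(w,x)\le2B+1$, this case is complete.

\smallskip\noindent\textbf{Case 2: some link is active.}
Then $K_2'$ is not active. Otherwise we could extend the chain backwards to a source, which is long, and contradict Lemma~\ref{l:links}(c). So no $K_i'$ with $i\ge2$ is active.

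By Lemma~\ref{l:links}(b), the active links are successive pieces $L_1,\dots,L_h$ of one kind, and $K_1',\dots,K_h'$ are short. In particular, none of $K_2,\dots,K_h$ is doomed. Let $L_1,\dots,L_j$, with $j\ge0$, be the active links that are not doomed. They are straight.

Call $i\in[2,k]$ \emph{good} if $i\le j$ and $K_i$ is straight, and let $B$ be the number of other indices in $[2,k]$. Put $b(L_i)=0$ for $i>h$. Then $b(K_i)-b(L_i)$ is zero for good $i$, and at least one otherwise. So the terms $Mb$ drop by at least $MB-O(1)$.

There are at most $B+1$ maximal intervals $J$ of good indices. Let $\Sigma_r(J)$ consist of the entries contributed to $\Sigma_r$ by the $K_i$ with $i\in J$. It is preceded by a singular fast entry or by nothing, so sheltering can be computed within it. Let $a(J)$ be the total number of speed changes among the singular entries of $\Sigma_1(J)$ and of $\Sigma_2(J)$.

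For good $i$, the piece $K_i'$ has values $(\gamma_i,\beta_i,\alpha_i)$ or $(\beta_i,\alpha_i)$. Use the same notation for the neighbouring syllables of $w'$, still measuring with the old sign. According to the kind, $L_i$ then has values
\[
\text{(I) }(\alpha_i,\lambda_i,\gamma_{i+1}),\qquad
\text{(II) }(\alpha_{i-1},\beta_i,\gamma_{i+1}),\qquad
\text{(III) }(\alpha_i,\beta_{i+1}).
\]
In kind I, the bracketed entry of $L_i$ is $\beta_i$, and each good $K_i$ has a bracketed entry. In kinds II and III there are no bracketed entries for these pieces.

Exchange $\alpha_i$ with $\beta_i$ in $\Sigma_1(J)$, and $\beta_i$ with $\gamma_i$ in $\Sigma_2(J)$, for every $i\in J$. The displayed values show that the resulting lists, apart from possibly a last entry, occur as consecutive entries of the lists of the new track. The speeds are the same, and all values are negated if the sign of the track has changed. As $J$ varies, these occurrences are disjoint and account for all but $c(B+1)$ entries of $L_1,\dots,L_j$. We claim that the contribution of these entries to $\psi$ drops by at least $a(J)/2-c$.

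If the two tracks have the same sign, this is Lemma~\ref{l:drift}(a) for $\Sigma_1(J)$ and (b) for $\Sigma_2(J)$. Each exchanged couple contains a regular entry by Lemma~\ref{l:straight}.

Suppose the signs differ. By Lemma~\ref{l:straight}, along each $K_i'$ with $i\in J$ and each $L_i$ with $i\le j$, a value other than $-1$ can only be followed by $1$. So, if an entry of $K_i$ differs from $-1$, then all entries of the pieces with index at least $i+2$ in $J$ equal $1$. Up to $c$ entries, the old and new lists over $J$ therefore consist of two constant stretches. Where all values are $1$, there is no regular slow entry, and all but $c$ fast entries are sheltered. Where all values are $-1$, there is no regular fast entry, and at most $c$ slow entries are sheltered. Thus $a(J)$ and both contributions to $\psi$ are bounded by $c$ in absolute value. This proves the claim.

Altogether,
\[
\Phi(w')\le\Phi(w)-(M-c)B-\tfrac12\sum_Ja(J)+O(1),
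\]
and we choose $M\ge c+1$. To finish, we partition each $J$ into at most $4a(J)+3$ uniform intervals, which gives $\nu(w,x)\le4B+3+4\sum_Ja(J)$.

Remove, as singletons, the indices contributing a singular entry whose speed differs from that of the previous singular entry of $\Sigma_r(J)$. At most $a(J)+1$ intervals remain. On each of them, and in each list, either all fast entries or all slow entries are regular. This gives one of the conditions (1)--(3) of Definition~\ref{d:uniform}. Split the intervals with at most three indices into singletons.

Consider one of the other intervals. Since both the $K_i'$ and the $L_i$ are successive, the names follow shape I, II or III, according to the kind. We check that the corresponding union $U$ of syllables is convex. If $X,X^+\in U$, then in $w'$ the gap $\Gamma(X)$ lies inside a piece or at a junction of one of these two chains, so $\Gamma(X)\subseteq U$. The same holds in $w$, which differs along $U$ only in exponents. A sequence of covers can therefore leave $U$ only at a syllable that is the last of its name in $U$, and re-enter only at one that is the first of its name. The former lie in or between the last two pieces, and the latter in or between the first two. As there are at least four pieces, no such sequence exists. So $U$ is a factor, and the interval is uniform.
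\end{proof}

\section{Proof of technical lemmas}

We begin with an observation about a piece $K$ and a name $d$ outside its pair. By convexity, no syllable named $d$ lies between two syllables of $K$. Moreover:
\begin{enumerate}
\item[(O)] If $d$ forms a pair with the first or last name of $K$, then at least two syllables of $K$ are dependent on $d$.
\end{enumerate}
Indeed, if $K$ is solid, that name occurs twice. Otherwise $K$ has label $3$, and by $(*)$ the name $d$ is dependent on both names of $K$.

\begin{proof}[Proof of Lemma~\ref{l:overlap}]
Let $Z_i$ be the penultimate syllable of $K_i$. We often use that pieces of label at least $4$ are solid.

\smallskip\noindent\emph{Case 1: some $X\in Q\cap K_i$ is last in neither piece.}
Let $Y$ and $Y'$ follow $X$ in $Q$ and $K_i$ respectively. They are distinct and cover $X$, so their names commute. By $(*)$, both labels are at least $4$. Since $Y,Y'\in\Gamma(X)$, the syllable $X$ is penultimate in both pieces. Thus $i<k$ and $Y=F_{i+1}$.

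Now $Q$ ends with $Y^-,X,Y$, and $\Gamma(Y^-)=\{X\}$. So $X$ is the only syllable of $K_i$ with its name, and $K_i=F_iXE_i$. If $X^-$ exists, then $\Gamma(X^-)$ contains both $Y^-$ and $F_i$. Hence $Q$ begins with $Y^-$, and $Y^-=E_{i-1}$ if $i>1$. This is kind II.

\smallskip\noindent\emph{Case 2: $E_i\in Q$ is followed in $Q$ by a syllable $Y$, of name $d$.}
Suppose that $d$ is the name of $Z_i$. Then $Y=Z_i^+\in K_{i+1}$ covers both $E_i$ and $F_{i+1}$, so $Q$ and $K_{i+1}$ are solid by $(*)$. Since $\Gamma(Z_i)$ has two elements, $Q$ begins with $E_i$. Thus Case 1 applies to $Y$.

Otherwise $d$ is outside the pair of $K_i$, and $Q$ begins with $E_i$ by (O). If $d$ is dependent on the name of $Z_i$, then $Y\in\Gamma(Z_i)$, so $i<k$ and $Y=F_{i+1}$. The gap $\Gamma(E_i)$ also contains $Z_i^+$, so $Q$ ends with $Y$. This is kind III.

If $d$ commutes with the name of $Z_i$, then the label of $Q$ is at least $4$ by $(*)$. So $E_i^+\in Q$ and $\Gamma(E_i)=\{Y\}$. Then $Z_i^+$ cannot precede $E_i^+$, so $E_i^+\in\Gamma(Z_i)$ and $E_i^+=F_{i+1}$. By (O), $Q$ ends there. This is kind I.

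\smallskip\noindent\emph{Case 3: only the last syllable $X$ of $Q$ lies in $C$.}
Let $X\in K_i$, and let $Y\notin C$ precede $X$ in $Q$. If $X\ne F_i$, then $X$ also covers a syllable of $K_i$. So $Q$ is solid by $(*)$, although $\Gamma(X^-)$ has two elements, which is impossible.

Suppose $X=F_i$ with $i>1$. As $X$ covers $Y$ and $Y\notin\Gamma(Z_{i-1})$, the names of $Y$ and $Z_{i-1}$ commute. By $(*)$, $Q$ is solid, so $X^-\in Q$ and $\Gamma(X^-)=\{Y\}$. This forces $X^->Z_{i-1}$, so $X^-=E_{i-1}\in C$, a contradiction. Thus $Q$ is a foot.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:links}]
(a) This is clear for the $K_i$. Any other piece meeting $C$ ends with $X,F_j$ for some $X$ and $j$. If the name of $X$ is in the pair of $K_j$, then $X^+\in K_j$. Otherwise $\Gamma(X)$ contains two syllables of $K_j$, by (O). Both claims follow in either case.

(b) Let the predecessor end with $X,Y$. Then $\Gamma(X)$ consists of $Y$ and the first syllable of the link. In kind I, this gap contains all syllables of $K_i$ with the name of $E_i$, and $K_i$ has label at least $4$. In kind II, it contains $F_i$, and again $K_i$ has label at least $4$. In kind III, it contains all of $K_i$. So in each case $Y\in K_i$ and $Y\ne E_i$. By Lemma~\ref{l:overlap}, $Y=F_i$. Hence $K_i$ is short, and for $i>1$ the predecessor is the link of index $i-1$.

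The name of $X$ is the penultimate name of the predecessor and the second name of the given link. For either link, this name commutes with a name of $K_i$ in kind I, belongs to the pair of $K_i$ in kind II, and does neither in kind III. So the kinds agree.

(c) An active piece is reached from a source by successors, and links are not long. So an active link would force the link of index $1$ to have a predecessor, and then $K_1$ would be short.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ladder}]
The set $W$ is closed under prefixes and contains every geodesic. As in \cite{BCHMR}, we construct an action of $A$ on $W/{\sim}$.

\smallskip\noindent\emph{Step 1: appending a letter.}
Let $wy\in W$ with $y\in x^\perp$. The final $y$ is not in an open track for $x$, because the only position of such a track that can be maximal is dependent on $x$. By Lemma~\ref{l:canon}, $x\in\Des(wy)$ if and only if $x\in\Des(w)$.

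Now let $w\in W$ and $x\notin\Des(w)$. We claim that $wx^{-1}\in W$. Otherwise, take a shortest prefix $gy^{-1}$ with $y\in\Des(g)$. Then $g\in W$, and the prefix contains the new position. If that position is the displayed $y^{-1}$, then $x\in\Des(w)$. If it lies in $g$, then it commutes with $y$, and deleting it shows that $w\notin W$. Both are contradictions.

\smallskip\noindent\emph{Step 2: dihedral suffixes.}
Let $R$ consist of one name, or of two names with finite label. Let $g\in W$ be such that no letter of $\Des(g)$ has its name in $R$, and let $h$ be geodesic in the Artin group on $R$. We claim that $gh\in W$, and that the letters of $\Des(gh)$ with names in $R$ are the descents of $h$. This follows from Step 1 unless $R$ is a pair.

For a pair, use induction on $|h|\geq 1$; Step 1 then gives $gh\in W$. Let $x\in\Des(gh)$ have its name in $R$. In case (i) of Lemma~\ref{l:canon}, $h$ ends with $x$. In case (ii), the last position of $h$ is maximal and dependent on $x$, so it ends $K_k$. Thus $K_k$ is a suffix of $gh$ on the pair $R$. No maximal position of $g$ has its name in $R$, so $h=h_1K_k$. Either $k=1$, or $z_{k-1}$ is a descent of $h_1$ by induction. In both cases $x$ is a descent of $h$. The converse is clear.

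\smallskip\noindent\emph{Step 3: moves preserve ladders.}
Let $w\in W$ and $x\in\Des(w)$, and let $w^*$ arise by a move $u\to u^*\ne u$. We show that $w^*$ has a ladder for $x$ whose outcome is related to $w/x$ by moves. Both $u$ and $u^*$ have $\pp+\nn=m$, so they are long.

In case (i), either $u$ avoids the final $x$, or $u$ ends with it and $x$ is a descent of $u^*$. Both cases are immediate.

In case (ii), $u$ lies in a long piece, which is neither a link nor a $K_i$ with $i\ge2$. If $u$ lies in $K_1$, the modified word still has the descent $z_1$, and the claim follows. If $u$ avoids $C$, then by Lemma~\ref{l:solid}(a) the $K_i$ remain convex with the same junctions. So $w^*$ has a factorization \eqref{e:chain}, and the two outcomes differ by the same move.

By Lemma~\ref{l:overlap}, the remaining possibility is that $u$ ends inside $F_1$. Write $K_1=t^jK^0$, where $t^j=u\cap K_1$. Then
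\[w=\mu_0\,u\,c_0\,K^0c_1K_2\cdots,\qquad c_0\in t^\perp.\]
Write also $K_1=\pi z_0v_1$ with $(z_0,v_1,z_1)$ a cell. If $z_0v_1$ lies in $K^0$, the move does not affect the ladder. Otherwise $z_0$ is the last letter of $u$ and $K^0=v_1$. Then $z_0$ is a descent of $u^*$, and we start the ladder inside $u^*$. The outcomes differ by a move in either case.

\smallskip\noindent\emph{Step 4: $W$ is closed under moves.}
Use induction on length, with $w=guq\in W$ and $w^*=gu^*q$. If $q$ is nonempty, remove its last letter, and apply the induction hypothesis and Steps 3 and 1. If $q$ is empty, let $R$ be the pair of $u$. Applying ladders in $g$ repeatedly gives $g\sim g_0h$, where $h$ is a word on $R$ and $g_0$ is as in Step 2. By the first case, $g_0hu\in W$. So $hu$ is geodesic, and hence so is $hu^*$. Step 2 gives $g_0hu^*\in W$, and the first case gives $w^*\in W$.

\smallskip\noindent\emph{Step 5: the action.}
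Put $[w]\cdot y=[w/y^{-1}]$ if $y^{-1}\in\Des(w)$, and $[w]\cdot y=[wy]$ otherwise. This is well defined by Steps 1, 3 and 4 and Lemma~\ref{l:canon}. For each $R$ as in Step 2, every class has the form $[g_0h]$, and the letters with names in $R$ act by multiplying $h$ in the Artin group on $R$. So all defining relations hold, and $A$ acts.

A word $u$ sends the empty class to a class of length at most $|u|$, and $w\in W$ sends it to $[w]$. Hence every $w\in W$ is geodesic, and two traces of $W$ that represent the same element are related by moves. The remaining assertions were proved in Step 1.
\end{proof}

\end{document}
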